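# Korn's Inequality and Convex Duality for the Crouzeix–Raviart Element without Stabilisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Crouzeix–Raviart element violates Korn's inequality, so its exact duality with conforming fluxes has not been available for energies of the symmetric gradient. We show that one Worsey–Farin refinement of any shape-regular simplicial mesh removes this obstruction, in every dimension and for mixed boundary conditions. On the refined mesh, the kernel of the broken symmetric gradient is spanned by explicit fields supported on at most four simplices, and Korn's inequality holds on a locally defined complement. Moreover, the piecewise constant, symmetric, exactly equilibrated stresses have full approximation power. For general convex energy densities, the unstabilised method then has an exact dual, a Marini formula with symmetric stress, and *a priori* and *a posteriori* error identities. We deduce Céa's lemma for the Navier–Lamé problem uniformly up to the Stokes limit, pressure-robust estimates for Bingham and power-law fluids, and convergence without regularity assumptions. We also prove that a large kernel is necessary for first-order stress approximation.

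**Keywords.** Crouzeix–Raviart element; Korn's inequality; symmetric stresses; Worsey–Farin split; discrete convex duality; Prager–Synge identity.

## 1 Introduction

Let $\phi$ be a convex function on the space $\mathbb S$ of symmetric $d\times d$ matrices, and let $\varepsilon(v)$ be the symmetric gradient. Let $u$ minimise
$$I(v)=\int_\Omega\phi(\varepsilon(v))\,dx-\ell(v),$$
for the moment with homogeneous Dirichlet data, and let $\sigma$ be the associated stress. Linear elasticity, Stokes flow, power-law fluids and Bingham fluids are all of this form. In terms of the Fenchel gap
$$\Phi(A,B):=\phi(A)+\phi^*(B)-A:B\ge0,$$
the Prager–Synge identity [30, 31] reads
$$\int_\Omega\Phi(\varepsilon(v),\sigma)+\int_\Omega\Phi(\varepsilon(u),\tau)=\int_\Omega\Phi(\varepsilon(v),\tau).\tag{1.1}$$
It holds for every admissible $v$ and every *symmetric* $\tau$ in equilibrium with the load.

For energies of the full gradient, the Crouzeix–Raviart element reproduces this structure exactly. The discrete problem has a dual posed on conforming fluxes, the flux is given by Marini's local formula, and a discrete version of (1.1) yields *a priori* estimates [1, 7, 15, 26].

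For the symmetric gradient, the element fails to satisfy Korn's inequality [13]. The usual remedies are to penalise jumps [4, 21] or to make some components continuous [22, 24]. Gazca-Orozco and Kaltenbach [16] began to extend the duality theory to vectorial problems, with non-linear and non-smooth models as the goal. For the Navier–Lamé problem they use a penalised method, and they obtain a non-symmetric stress and an error equivalence in place of an identity. They do not expect their method to have a discrete dual, and they leave open an *a priori* estimate in terms of the displacement alone. For duality in penalised methods for the full gradient, see [6].

We show that neither a penalty nor a different element is needed. It suffices to refine the mesh once.

### 1.1 Korn's inequality and piecewise constant stresses

Let $\mathcal T_h$ be the Worsey–Farin refinement of a shape-regular simplicial mesh in dimension $d\ge2$, and let $\mathrm{CR}_D$ be the Crouzeix–Raviart space on $\mathcal T_h$. Theorem 3.2 states that
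$$\mathrm{CR}_D=V_h\oplus Z_h,\qquad\varepsilon_h(Z_h)=0,\qquad\|\nabla_hv_h\|_p\le C\|\varepsilon_h(v_h)\|_p\quad(v_h\in V_h)$$
for $1<p<\infty$. The space $Z_h$ has an explicit local basis, and the projection onto $V_h$ is local. Theorem 3.3 is the dual statement. It provides a local projection $J_h$ onto piecewise constant symmetric tensors that maps self-equilibrated stresses to self-equilibrated stresses.

The fields in $Z_h$ do not affect strains or stresses, and they cannot be avoided. On any quasi-uniform family of meshes, first-order stress approximation forces $\dim\ker\varepsilon_h\gtrsim h^{-d}$ (Proposition 3.8).

In the plane, our stress space is classical. It consists locally of the Airy tensors of the Powell–Sabin quadratics [29], and the mechanisms of constant-stress triangles go back to Fraeijs de Veubeke [14]. For $d\ge3$, the lowest-order symmetric elements on Alfeld and Worsey–Farin splits known to us are piecewise affine [18, 19, 23]. On an Alfeld split, a conforming piecewise constant symmetric stress is constant [8]. We know of no earlier version of Theorem 3.2 in any dimension, or of Theorem 3.3 for $d\ge3$.

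### 1.2 Convex energies of the symmetric gradient

We minimise $\int_\Omega\phi(\varepsilon_h(v_h))-\ell_h(v_h)$ without any stabilisation. The dual problem is posed on a set $\Sigma_h$ of piecewise constant symmetric stresses. A fixed, locally computable correction makes these stresses exactly equilibrated (Theorem 4.2). The discrete stress $\sigma_h\in\partial\phi(\varepsilon_h(u_h))$ satisfies
$$\int_\Omega\Phi(\varepsilon(u),\sigma_h)=\min_{\tau_h\in\Sigma_h}\int_\Omega\Phi(\varepsilon(u),\tau_h),$$
whether or not $\phi$ is smooth or strictly convex (Theorem 4.3). The operator $J_h$ turns this identity into error estimates. For the Navier–Lamé problem we obtain, in the energy norm,
$$\|\varepsilon(u)-\varepsilon_h(u_h)\|_\phi\le C\min_{v_h}\|\varepsilon(u)-\varepsilon_h(v_h)\|_\phi$$
for every load and without data oscillation. The constant depends only on $d$ and the shape regularity (Corollary 5.1). The identity (1.1) applies to local reconstructions of the discrete solution, so the *a posteriori* bound contains no Korn or dev-div constant.

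*Outline.* Section 2 fixes the notation. Section 3 contains the two main theorems. Section 4 develops the duality theory, and Section 5 treats the model problems. The paper is purely analytical and does not cover energies of linear growth.

## 2 Preliminaries

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain. Its boundary consists of a Dirichlet part $\Gamma_D\neq\emptyset$ and a Neumann part $\Gamma_N$. We write $W^{1,r}_D$ for the vector fields in $W^{1,r}(\Omega)^d$ that vanish on $\Gamma_D$. The symbols $(\cdot,\cdot)_\omega$, $\|\cdot\|_{r,\omega}$ and $\langle\cdot\rangle_\omega$ denote the $L^2$ product, the $L^r$ norm and the mean value on $\omega$. We omit $\omega=\Omega$ and $r=2$.

The trace-free symmetric matrices form $\mathbb S_0$, and $\operatorname{dev}$ is the projection onto $\mathbb S_0$. The rigid motions form $\mathrm{RM}$, and
$$s:=\dim\mathbb S=\dim\mathrm{RM}=d(d+1)/2.$$
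Constants in $\lesssim$ depend only on $d$, the shape regularity and the exponents involved.

Besides Korn's inequality in $W^{1,p}_D$ for $1<p<\infty$, we use two known facts about a shape-regular simplex $T$.

First, if $1\le r<\infty$ and $y\in W^{1,r}(T)^d$ has mean zero on every side of $T$, then
$$\|y\|_{r,T}+h_T^{1/r}\|y\|_{r,\partial T}\lesssim h_T\|\varepsilon(y)\|_{r,T}.\tag{2.1}$$
Indeed, the Korn–Poincaré and trace inequalities give this bound up to a rigid motion (see [33, Ch. II] for $r=1$), and the side means control the rigid motion.

Second, fix $k\ge1$. For every mean-zero polynomial $q$ of degree less than $k$, there is a continuous field $\mathcal B_Tq$, piecewise of degree $k$ on the barycentric split of $T$ and linear in $q$, such that [20]
$$\operatorname{div}\mathcal B_Tq=q,\qquad\mathcal B_Tq|_{\partial T}=0,\qquad\|\nabla\mathcal B_Tq\|_{\infty,T}\le C_k\|q\|_{\infty,T}.\tag{2.2}$$

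### 2.1 Triangulations

Let $\mathcal M_h$ be a simplicial triangulation that resolves $\Gamma_D$. We call its elements $K$ *macro-simplices* and their $(d-1)$-dimensional faces $F$ *facets*. Choose an interior point $x_K$ of each $K$ and a relatively interior point $x_F$ of each $F$ such that
$$x_F\in[x_K,x_{K'}]\quad\text{whenever }F=K\cap K'.\tag{2.3}$$
For a facet $F$ of $K$ with vertices $a_1,\dots,a_d$, put
$$F_i:=\operatorname{conv}(\{x_F\}\cup\{a_k:k\ne i\}),\qquad T_i:=\operatorname{conv}(\{x_K\}\cup F_i),\qquad S_{ij}:=T_i\cap T_j.$$
The simplices $T_i$, taken over all $K$ and $F$, form the triangulation $\mathcal T_h$. We call their $(d-1)$-dimensional faces *sides*. This is the Powell–Sabin split for $d=2$ and the Worsey–Farin split for $d=3$ [29, 36].

We assume that $\mathcal T_h$ is shape regular. This can be achieved for every shape-regular $\mathcal M_h$ by taking incentres as $x_K$. The segment $[x_K,x_{K'}]$ then meets $F$ between the two points where the inscribed balls touch $F$. On boundary facets, take the touching point itself.

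Let $n$ be the outer unit normal of $K$ on $F$, let $t:=x_K-x_F$, and let $m_{ij}=-m_{ji}$ be the unit normal of $S_{ij}$ pointing out of $T_i$. These vectors have three properties.

- We have $m_{ij}\cdot t=0$ and $|n\cdot t|\gtrsim h_K$.
- For fixed $i$, the $m_{ij}$ are normals of $d-1$ different sides of $T_i$. Hence they are uniformly linearly independent.
- By (2.3), $m_{ij}$ is the same for both macro-simplices adjacent to $F$.

Put $\omega_K^0:=K$, let $\omega_K^{k+1}$ be the union of the macro-simplices that meet $\omega_K^k$, and set $\omega_K:=\omega_K^4$. Vertex stars are connected through sides because $\Omega$ is Lipschitz. Thus each $\omega_K$ consists of boundedly many simplices of comparable size, and these patches have bounded overlap. We write $h:=\max_Kh_K$.

### 2.2 The Crouzeix–Raviart element

Let $\mathbb P_0$ be the space of $\mathcal T_h$-piecewise constant $\mathbb S$-valued fields, and let $\Pi_h$ take means on each $T\in\mathcal T_h$. The space $\mathrm{CR}$ consists of the piecewise affine vector fields whose side means are single-valued. In $\mathrm{CR}_D$, the means on $\Gamma_D$ vanish. The operators $\nabla_h$, $\varepsilon_h$ and $\operatorname{div}_h$ act piecewise, and
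$$|T|\,\nabla v_h|_T=\sum_{S\subset\partial T}\Big(\int_Sv_h\Big)\otimes n_{T,S}.\tag{2.4}$$
The interpolant $\mathcal I_h$ preserves side means. It maps $W^{1,r}_D$ onto $\mathrm{CR}_D$ and satisfies
$$\varepsilon_h(\mathcal I_hv)=\Pi_h\varepsilon(v).\tag{2.5}$$

Let $[\![v]\!]$ denote the jump on interior sides, the trace on Dirichlet sides, and zero on Neumann sides. Define
$$j_K^k(v):=h_K^{-1}\max_{S\subset\omega_K^k}\|[\![v]\!]\|_{\infty,S}.$$
For $w\in W^{1,1}_D$ we have $[\![\mathcal I_hw]\!]=[\![\mathcal I_hw-w]\!]$. An inverse estimate and (2.1) with $r=1$ therefore give
$$j^3_K(\mathcal I_hw)\lesssim\langle|\varepsilon(w)-\Pi_h\varepsilon(w)|\rangle_{\omega_K}.\tag{2.6}$$

The following smoother is due to Veeser–Zanotti and Verfürth–Zanotti [34, 35].

**Lemma 2.1.** *There is a linear map $E^{cr}_h:\mathrm{CR}_D\to W^{1,\infty}_D$ with*
$$\mathcal I_hE_h^{cr}v_h=v_h,\qquad\operatorname{div}E_h^{cr}v_h=\operatorname{div}_hv_h,\qquad\|\nabla_h(E_h^{cr}v_h-v_h)\|_{\infty,K}\lesssim j^1_K(v_h).$$

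*Proof.* Let $\bar v_h$ be the nodal average of $v_h$, with value zero at the vertices in $\overline{\Gamma_D}$. Passing through the sides of each vertex star gives $\|v_h-\bar v_h\|_{\infty,K}\lesssim h_Kj^1_K(v_h)$. With side bubbles $b_S$ normalised by $\int_Sb_S=1$, put
$$y:=\bar v_h+\sum_{S\not\subset\Gamma_D}b_S\int_S(v_h-\bar v_h).$$
Then $\mathcal I_hy=v_h$, so $\operatorname{div}(v_h-y)$ has mean zero on each $T$. Set $E^{cr}_hv_h:=y+\sum_T\mathcal B_T\operatorname{div}(v_h-y)|_T$. The bound follows from inverse estimates and (2.2). ∎

## 3 Korn's inequality and symmetric stresses

### 3.1 Zero-strain modes and main results

For a facet $F\not\subset\Gamma_D$ and $i<j$, define $\zeta=\zeta^F_{ij}\in\mathrm{CR}_D$ by
$$\int_{F_i}\zeta=m_{ij},\qquad\int_{F_j}\zeta=m_{ji},\qquad\int_{S_{ij}}\zeta=-n.$$
The last condition is imposed in each macro-simplex adjacent to $F$, with its own outer normal $n$. All other side means are zero. By (2.4), in each of these macro-simplices,
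$$|T_i|\nabla\zeta|_{T_i}=m_{ij}\otimes n-n\otimes m_{ij}=-|T_j|\nabla\zeta|_{T_j},\tag{3.1}$$
and $\zeta$ vanishes on all other simplices. Thus $\varepsilon_h(\zeta)=0$. This is where the alignment (2.3) is used. Also, $\zeta$ has mean zero on every facet. Let $Z_h$ be the span of all these modes.

For each $F\not\subset\Gamma_D$, select one adjacent macro-simplex. On it, define
$$\gamma^F_{ij}(v_h):=m_{ij}\cdot(\nabla v_h|_{T_i}-\nabla v_h|_{T_j})\,t.$$
Set
$$V_h:=\{v_h\in\mathrm{CR}_D:\gamma^F_{ij}(v_h)=0\text{ for all }F\not\subset\Gamma_D,\ i<j\}.$$
Since $t$ is an edge vector of $S_{ij}$, we have $|\gamma^F_{ij}(v_h)|\le2\|[\![v_h]\!]\|_{\infty,S_{ij}}$. In particular, $V_h$ contains the continuous members of $\mathrm{CR}_D$.

**Lemma 3.1.** *The modes are linearly independent, and $\mathrm{CR}_D=V_h\oplus Z_h$. The projection $P_h$ onto $V_h$ along $Z_h$ satisfies*
$$\|v_h-P_hv_h\|_{\infty,K}\lesssim h_Kj_K^1(v_h),\qquad j^1_K(P_hv_h)\lesssim j^3_K(v_h).\tag{3.2}$$

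*Proof.* The functionals $\gamma^F_{ij}$ vanish on the modes of other facets, so it suffices to consider one $F$. Let $\zeta=\sum_{i<j}c_{ij}\zeta^F_{ij}$, and put $c_{ji}:=c_{ij}$ and $y_i:=\sum_{j\ne i}c_{ij}m_{ij}$. By (3.1) and $y_i\cdot t=0$, we have $|T_i|\nabla\zeta|_{T_i}t=(n\cdot t)y_i$. Hence
$$\Big|\sum_{i<j}c_{ij}\gamma^F_{ij}(\zeta)\Big|=|n\cdot t|\sum_i\frac{|y_i|^2}{|T_i|}\gtrsim h_K^{1-d}|c|^2.$$
The system $\gamma^F_{ij}(\zeta)=\gamma^F_{ij}(v_h)$ is therefore uniquely solvable, with $|c|\lesssim h_K^{d-1}\max_{i<j}|\gamma^F_{ij}(v_h)|$. Since $\|\zeta^F_{ij}\|_\infty\lesssim h_K^{1-d}$, the first estimate follows. Applied on $\omega_K^2$, it gives the second. ∎

**Theorem 3.2 (Korn's inequality).** *Let $E_h:=E_h^{cr}P_h$.*

*(i) For all $v_h\in\mathrm{CR}_D$,*
$$\mathcal I_hE_hv_h=P_hv_h,\qquad\Pi_h\varepsilon(E_hv_h)=\varepsilon_h(v_h),\qquad\operatorname{div}E_hv_h=\operatorname{div}_hv_h.\tag{3.3}$$
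*Moreover, for all $w\in W^{1,1}_D$ and $K\in\mathcal M_h$,*
$$\|\nabla_h(E_hv_h-P_hv_h)\|_{\infty,K}\lesssim\langle|\varepsilon(w)-\varepsilon_h(v_h)|\rangle_{\omega_K}.\tag{3.4}$$

*(ii) Let $1<p<\infty$, and let $c_{\rm K}$ be the Korn constant of $W^{1,p}_D$. Then*
$$\|\nabla w-\nabla_hv_h\|_p\lesssim c_{\rm K}\|\varepsilon(w)-\varepsilon_h(v_h)\|_p\qquad(w\in W^{1,p}_D,\ v_h\in V_h).$$

*(iii) The kernel of $\varepsilon_h$ in $\mathrm{CR}_D$ is exactly $Z_h$.*

**Theorem 3.3 (Stress projection).** *There is a linear projection $J_h:L^1(\Omega;\mathbb S)\to\mathbb P_0$ such that*
$$(J_h\tau,\varepsilon_h(v_h))=(\tau,\varepsilon(E_hv_h))\qquad(v_h\in\mathrm{CR}_D),\tag{3.5}$$
$$\|J_h\tau-\Pi_h\tau\|_{\infty,K}\lesssim\langle|\operatorname{dev}(\tau-\Pi_h\tau)|\rangle_{\omega_K}\qquad(K\in\mathcal M_h).\tag{3.6}$$
*In particular, $\|\tau-J_h\tau\|_r\lesssim\|\tau-\Pi_h\tau\|_r$ for $1\le r\le\infty$. If $\tau$ is divergence-free with zero traction on $\Gamma_N$, then so is $J_h\tau$.*

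**Remark 3.4.** The modes sit where two hyperplanes of the mesh cross. The same singular edges govern the conforming linear Stokes element on these splits [12]. The proof of Theorem 3.2 shows that the strain controls the rigid-motion moments of the jumps across facets. The role of such moments in Korn's inequality was identified in [4, 25].

### 3.2 Stresses on one macro-simplex

Part (ii) of the next lemma is known [8]. We include a short proof.

**Lemma 3.5.** *Split a simplex in $\mathbb R^k$, $k\ge1$, into $k+1$ simplices around an interior point, and let $\chi$ be the hat function of that point.*

*(i) A piecewise constant vector field with continuous normal components equals $c+B\nabla\chi$, with $c$ constant and $B$ constant and skew.*

*(ii) A piecewise constant symmetric matrix field with continuous normal components is constant.*

*Proof. ad (i).* The values $\nu_0,\dots,\nu_k$ of $\nabla\chi$ are positive multiples of the gradients of the barycentric coordinates, so they are affinely independent. Every piecewise constant field is therefore of the form $c+B\nabla\chi$ with unique $c$ and $B$. The vector $\nu_i-\nu_j$ is normal to the interface between pieces $i$ and $j$. Normal continuity thus means $(\nu_i-\nu_j)\cdot B(\nu_i-\nu_j)=0$ for all $i,j$. By polarisation, $B$ is skew.

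*ad (ii).* Apply (i) to each row. This gives $\tau_{ab}=c_{ab}+\sum_eB_{abe}\partial_e\chi$ with $B$ skew in $(b,e)$. By uniqueness, $B$ is symmetric in $(a,b)$. A tensor with both properties vanishes. ∎

On a facet $F$, define the traction space
$$N(F):=\{g:F\to\mathbb R^d\ :\ g|_{F_i}=g_i\text{ is constant},\ m_{ij}\cdot(g_i-g_j)=0\text{ for }i<j\}.$$

**Lemma 3.6.** *We have $\dim N(F)=s$, and the pairing $\int_Fg\cdot r$ between $N(F)$ and $\mathrm{RM}$ is non-degenerate.*

*Proof.* The $\binom d2$ constraints are independent, because the $m_{ij}$ are linearly independent for fixed $i$. Hence $\dim N(F)=d^2-\binom d2=s$.

Let $g\in N(F)$ be orthogonal to $\mathrm{RM}$. Write $g=\alpha t+w$ with $w$ tangential to $F$. For every affine function $a$ on $F$, the field $an$ is the trace of a rigid motion. Thus $\int_F\alpha a=0$ for all such $a$. The centroids of $F_1,\dots,F_d$ are affinely independent, so $\alpha=0$.

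The tangential part of $m_{ij}$ is a non-zero normal of $F_i\cap F_j$ within $F$. Lemma 3.5(i), applied in $F$, gives $w=c+B\nabla\chi$. Testing with constants yields $c=0$. Testing with $B(x-x_F)$ and integrating by parts yields $|B|^2\int_F\chi=0$. Hence $g=0$. ∎

Let $\mathrm{CR}(K)$ be the Crouzeix–Raviart space on the split of $K$. Let $\mathrm{CR}_0(K)$ be the subspace with zero side means on $\partial K$. Let $X(K)$ consist of the piecewise constant symmetric fields on this split whose normal components are continuous inside $K$. Integration by parts gives
$$(\tau,\varepsilon_h(v))_K=\int_{\partial K}\tau n\cdot v\qquad(\tau\in X(K),\ v\in\mathrm{CR}(K)).\tag{3.7}$$

**Lemma 3.7.** *(i) The map $\tau\mapsto\tau n|_{\partial K}$ is a bijection from $X(K)$ onto*
$$N_0(K):=\Big\{g\in\prod_{F\subset\partial K}N(F):\int_{\partial K}g\cdot r=0\text{ for all }r\in\mathrm{RM}\Big\}.$$

*(ii) Let $v\in\mathrm{CR}(K)$. Suppose that for each facet $F$ of $K$ there is $r_F\in\mathrm{RM}$ with the same means as $v$ on $F_1,\dots,F_d$. Then*
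$$\|v-r_F\|_{\infty,K}\lesssim h_K\|\varepsilon_h(v)\|_{\infty,K}\quad\text{for each }F.$$

*Proof. ad (i).* Let $\tau\in X(K)$, and write $\tau_i:=\tau|_{T_i}$. By symmetry,
$$m_{ij}\cdot(\tau_i-\tau_j)n=n\cdot(\tau_i-\tau_j)m_{ij}=0.$$
Together with (3.7), this shows that the traction lies in $N_0(K)$.

Suppose that the traction vanishes. For each $F$, the $\tau_i$ are then symmetric maps of the tangent space of $F$, and they form a field on $F$ with continuous normal components. Lemma 3.5(ii) in $F$ shows that $\tau$ is constant on $\operatorname{conv}(\{x_K\}\cup F)$. Lemma 3.5(ii) in $K$ then shows that $\tau$ is constant on $K$. Its traction is zero, so $\tau=0$. The map is therefore injective, and Lemma 3.6 gives
$$\dim X(K)\le\dim N_0(K)=(d+1)s-s=ds.$$

The split of $K$ has $d(d+1)$ simplices and $ds$ interior sides. The space $X(K)$ is the orthogonal complement of $\varepsilon_h(\mathrm{CR}_0(K))$ in the piecewise constant symmetric fields. Hence
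$$\dim X(K)=d(d+1)s-d^2s+\dim\ker\varepsilon_h|_{\mathrm{CR}_0(K)}=ds+\dim\ker\varepsilon_h|_{\mathrm{CR}_0(K)}.$$
It follows that the map is bijective and that $\varepsilon_h$ is injective on $\mathrm{CR}_0(K)$.

*ad (ii).* After subtracting a rigid motion, we may assume that $r_{F^0}=0$ for the facet $F^0$ under consideration. Suppose first that $\varepsilon_h(v)=0$. By (3.7) and (i),
$$\sum_F\int_Fg\cdot r_F=0\qquad\text{for all }g\in N_0(K).$$
By Lemma 3.6, the annihilator of $N_0(K)$ in $\mathrm{RM}^{d+1}$ has dimension $s$. It contains the diagonal, so it equals the diagonal. Thus all $r_F$ vanish, $v\in\mathrm{CR}_0(K)$, and $v=0$.

We have shown that $\varepsilon_h(v)$ is an injective linear function of the remaining $r_F$ and the interior side means. This function depends continuously on the vertices of the split. The shape-regular splits with $x_K=0$ and $h_K=1$ form a compact set, so the inverse is uniformly bounded. Scaling gives the claim. ∎

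### 3.3 Proofs of the main results

*Proof of Theorem 3.2. ad (i).* The identities (3.3) follow from Lemma 2.1, (2.5) and $\varepsilon_h(Z_h)=0$.

Let $y_h\in\mathrm{CR}_D$ and $F\not\subset\Gamma_D$. Consider the arrays $(\int_{F_i}v)_{i=1}^d\in(\mathbb R^d)^d$, where $v$ is a mode $\zeta^F_{ij}$ or a rigid motion. An array orthogonal to all of them is an element of $N(F)$ orthogonal to $\mathrm{RM}$. By Lemma 3.6 it is zero, so these arrays span $(\mathbb R^d)^d$.

The modes of $F$ do not change the means on other facets. Hence there is $\tilde y_h\in y_h+Z_h$ which, for every facet $F$, has the same means on $F_1,\dots,F_d$ as some rigid motion $r_F$. On Dirichlet facets we take $r_F=0$. By Lemma 3.7(ii), $\tilde y_h$ is close to the same $r_F$ in both macro-simplices adjacent to $F$. This bounds its jumps on facets, on $\Gamma_D$ and inside macro-simplices:
$$j^3_K(\tilde y_h)\lesssim\|\varepsilon_h(y_h)\|_{\infty,\omega_K}\lesssim\langle|\varepsilon_h(y_h)|\rangle_{\omega_K}.$$

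Now take $y_h:=v_h-\mathcal I_hw$, so that $P_hv_h=P_h\tilde y_h+P_h\mathcal I_hw$. Lemma 2.1, (3.2) and (2.6) bound the left-hand side of (3.4) by a multiple of
$$j^3_K(\tilde y_h)+j_K^3(\mathcal I_hw)\lesssim\langle|\varepsilon_h(v_h)-\Pi_h\varepsilon(w)|+|\varepsilon(w)-\Pi_h\varepsilon(w)|\rangle_{\omega_K}.$$
Since $\varepsilon_h(v_h)$ is piecewise constant, both terms are bounded by the right-hand side of (3.4).

*ad (ii).* By (3.4), Jensen's inequality and bounded overlap,
$$\|\nabla_h(E_hv_h-v_h)\|_p\lesssim\|\varepsilon(w)-\varepsilon_h(v_h)\|_p.$$
Apply Korn's inequality to $w-E_hv_h$ and use the triangle inequality.

*ad (iii).* If $\varepsilon_h(v_h)=0$, then (ii) with $w=0$ gives $\nabla_hP_hv_h=0$. Hence $P_hv_h=0$. ∎

*Proof of Theorem 3.3.* Put $Lv_h:=\varepsilon(E_hv_h)-\varepsilon_h(v_h)$. By (3.3), this field is trace-free and has mean zero on every $T\in\mathcal T_h$. Therefore
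$$(\tau,\varepsilon(E_hv_h))=(\Pi_h\tau,\varepsilon_h(v_h))+\sum_K(\operatorname{dev}(\tau-\Pi_h\tau),Lv_h)_K.$$
By (3.4) with $w=0$, the $K$-th summand is bounded by a multiple of
$$|\omega_K|^{-1/2}\|\operatorname{dev}(\tau-\Pi_h\tau)\|_{1,K}\,\|\varepsilon_h(v_h)\|_{\omega_K}.$$
It is thus a linear functional on the subspace $\{\varepsilon_h(v_h)|_{\omega_K}:v_h\in\mathrm{CR}_D\}$ of $L^2(\omega_K;\mathbb S)$. Let $\delta_K$ be its Riesz representative in that subspace, extended by zero. Then $\delta_K\in\mathbb P_0$ depends linearly on $\tau$, and
$$\|\delta_K\|_\infty\lesssim\langle|\operatorname{dev}(\tau-\Pi_h\tau)|\rangle_K.$$
The operator $J_h\tau:=\Pi_h\tau+\sum_K\delta_K$ satisfies (3.5) and (3.6), and it is the identity on $\mathbb P_0$. The last assertion follows from
$$(J_h\tau,\varepsilon(v))=(J_h\tau,\varepsilon_h(\mathcal I_hv))=(\tau,\varepsilon(E_h\mathcal I_hv))\qquad(v\in W^{1,\infty}_D).\qquad∎$$

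### 3.4 Zero-strain modes are necessary

The next result rests on the Maxwell–Calladine count [5].

**Proposition 3.8.** *Consider any quasi-uniform family of triangulations, split or not. Let $\Sigma^0_h\subset\mathbb P_0$ consist of the divergence-free fields with zero traction on $\Gamma_N$. Suppose that*
$$\operatorname{dist}_{L^2}(\tau,\Sigma_h^0)\le Ch\|\nabla\tau\|$$
*for all divergence-free $\tau\in C_c^\infty(\Omega;\mathbb S)$. Then $\dim\ker\varepsilon_h|_{\mathrm{CR}_D}\ge ch^{-d}$ for some $c>0$ and all small $h$.*

*Proof.* Let $n_I,n_D,n_N$ count the interior, Dirichlet and Neumann sides. Then $\dim\mathbb P_0=\frac d2(2n_I+n_D+n_N)$ and $\dim\mathrm{CR}_D=d(n_I+n_N)$. Since $\Sigma_h^0=\varepsilon_h(\mathrm{CR}_D)^\perp$,
$$\dim\Sigma_h^0=\dim\ker\varepsilon_h+\tfrac d2(n_D-n_N)=\dim\ker\varepsilon_h+O(h^{1-d}).$$
Fix a non-zero, smooth, compactly supported, divergence-free symmetric field, for example an Airy tensor in the first two variables. Place at least $c\rho^{-d}$ disjoint copies of it, scaled by $\rho$, in $\Omega$. On their span, $\|\nabla\tau\|=C_0\rho^{-1}\|\tau\|$. For $\rho=2CC_0h$, no non-zero element of this span is orthogonal to $\Sigma_h^0$. Hence $\dim\Sigma_h^0\ge c\rho^{-d}$. ∎

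## 4 Convex energies of the symmetric gradient

### 4.1 The primal and dual problems

Let $1<p<\infty$, $u_D\in W^{1,p}(\Omega)^d$, $\ell\in(W^{1,p}_D)^*$ and $U:=u_D+W^{1,p}_D$. We assume the following throughout.

**(A)** The density $\phi:\mathbb S\to\mathbb R\cup\{+\infty\}$ is convex and lower semicontinuous, and $\phi(A)\ge c|A|^p-C$ with $c>0$. Some $v\in U$ has finite energy, and its strain lies almost everywhere in the relative interior of $\operatorname{dom}\phi$.

We say that $\phi$ has *standard growth* if $\operatorname{dom}\phi$ is $\mathbb S$ or $\mathbb S_0$, and $\phi(A)\le C(1+|A|^p)$ on it. In the incompressible case $\operatorname{dom}\phi=\mathbb S_0$, we require $\operatorname{div}u_D=0$.

The primal and dual energies are
$$I(v):=\int_\Omega\phi(\varepsilon(v))-\ell(v-u_D),\qquad D(\tau):=-\int_\Omega\phi^*(\tau)+(\tau,\varepsilon(u_D)).$$
They are defined on $U$ and on
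$$\Sigma:=\{\tau\in L^{p'}(\Omega;\mathbb S):(\tau,\varepsilon(v))=\ell(v)\text{ for all }v\in W^{1,p}_D\},$$
respectively, and they satisfy
$$I(v)-D(\tau)=\int_\Omega\Phi(\varepsilon(v),\tau).\tag{4.1}$$
By Korn's inequality, $\Sigma\ne\emptyset$ and $I$ has a minimiser $u$. The functional $\int_\Omega\phi^*$ is continuous on $L^{p'}$, so Fenchel's theorem gives $I(u)=\sup_\Sigma D$ [11]. Under standard growth, the supremum is attained at some $\sigma\in\partial\phi(\varepsilon(u))$. In the incompressible case, $\sigma$ includes the pressure.

### 4.2 The discrete load

A *load splitting* is a pair $(\ell_h,G)$ with the following properties. The linear functional $\ell_h$ on $\mathrm{CR}_D$ vanishes on $Z_h$, the field $G$ belongs to $L^{p'}(\Omega;\mathbb S)$, and
$$\ell(v)=\ell_h(\mathcal I_hv)+(G,\varepsilon(v))\qquad(v\in W^{1,p}_D).\tag{4.2}$$
For example, $(0,\tau_0)$ is a splitting for every $\tau_0\in\Sigma$. Only $\ell_h$ enters the method. Let $\mathcal I_H$ denote the Crouzeix–Raviart interpolant on $\mathcal M_h$.

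**Lemma 4.1.** *(i) (Smoothed load.) If $(\ell_h,G)$ is a splitting, then so is $(\ell\circ E_h,\,G-J_hG)$. Its second component is annihilated by $J_h$.*

*(ii) (Plain loads.) Let $\ell(v)=(f,v)+(g,v)_{\Gamma_N}$ with $f,g\in L^{p'}$, and let $Q\in\{P_h,\mathcal I_H\}$. Then $\ell_h(v_h):=(f,Qv_h)+(g,Qv_h)_{\Gamma_N}$ belongs to a splitting with*
$$\|G\|_{p'}^{p'}\lesssim\sum_K\Big(h_K^{p'}\|f\|_{p',K}^{p'}+h_K\|g-\bar g\|^{p'}_{p',\partial K\cap\Gamma_N}\Big),$$
*where $\bar g$ is the facet-wise mean of $g$.*

*(iii) In (ii), let $Q=\mathcal I_H$ and $g=\bar g$, and let $f$ be constant on each $K$. Then one may take*
$$G|_K=\operatorname{sym}(M+2H),\qquad M:=-\tfrac1df\otimes(x-\bar x_K),\qquad H_{ac}:=\sum_b\partial_b\big(\mathcal B_K(\operatorname{skew}M)_{ab}\big)_c,$$
*where $\bar x_K$ is the centroid of $K$. This field is piecewise affine.*

*Proof. ad (i).* By (4.2), (3.3) and (3.5), we have $\ell(E_hv_h)=\ell_h(v_h)+(J_hG,\varepsilon_h(v_h))$. Insert $v_h=\mathcal I_hv$ and subtract the result from (4.2).

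*ad (ii).* Both choices of $Q$ vanish on $Z_h$. The field $y:=v-Q\mathcal I_hv$ has mean zero on every facet. By (2.1), together with (3.2) and (2.6) when $Q=P_h$,
$$\|y\|_{p,K}+h_K^{1/p}\|y\|_{p,\partial K}\lesssim h_K\|\varepsilon(v)\|_{p,\omega_K}.$$
By the Hahn–Banach theorem, $(f,y)_K+(g-\bar g,y)_{\partial K\cap\Gamma_N}=(G_K,\varepsilon(v))_{\omega_K}$ for a symmetric field $G_K$ with the corresponding local bound. Put $G:=\sum_KG_K$.

*ad (iii).* The field $M$ has mean zero, divergence $-f$ and constant traction on each facet. Therefore $(f,v-\mathcal I_Hv)_K=(M,\nabla v)_K$. Put $w_{ab}:=\mathcal B_K(\operatorname{skew}M)_{ab}$, using $k=2$ in (2.2). For smooth $v$ we have $\partial_c(\operatorname{skew}\nabla v)_{ab}=\partial_b\varepsilon_{ac}(v)-\partial_a\varepsilon_{bc}(v)$. Two integrations by parts give
$$(\operatorname{skew}M,\nabla v)_K=-2\sum_{a,b,c}\int_K(w_{ab})_c\,\partial_b\varepsilon_{ac}(v)=2(H,\varepsilon(v))_K.$$
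The claim follows by density. ∎

The symmetrisation in (iii) is Belinfante's [3]. The choice $Q=P_h$ gives the textbook Crouzeix–Raviart load on $V_h$.

### 4.3 The discrete primal and dual problems

Fix a splitting. On $U_h:=\mathcal I_hu_D+\mathrm{CR}_D$, define
$$I_h(v_h):=\int_\Omega\phi(\varepsilon_h(v_h))-\ell_h(v_h-\mathcal I_hu_D).$$
The discrete dual problem is to maximise the continuous dual energy $D$, given by the same formula as before, over
$$\Sigma_h:=\{\tau_h\in\mathbb P_0:(\tau_h,\varepsilon_h(v_h))=\ell_h(v_h)\text{ for all }v_h\in\mathrm{CR}_D\}.$$

**Theorem 4.2 (Discrete duality and Marini formula).**

*(i) The energy $I_h$ has a minimiser $u_h\in\mathcal I_hu_D+V_h$, and $D$ has a maximiser $\sigma_h\in\Sigma_h$. They satisfy*
$$I_h(u_h)=D(\sigma_h),\qquad\sigma_h\in\partial\phi(\varepsilon_h(u_h)).$$

*(ii) We have $\Sigma_h=\{\tau_h\in\mathbb P_0:\tau_h+G\in\Sigma\}$. In particular,*
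$$\hat\sigma_h:=\sigma_h+G$$
*is symmetric and exactly equilibrated.*

*(iii) For every $\tau\in\Sigma$, we have $J_h(\tau-G)\in\Sigma_h$.*

For differentiable $\phi$, the stress is $\hat\sigma_h=\mathrm D\phi(\varepsilon_h(u_h))+G$. In the incompressible case, the discrete pressure times the identity is subtracted.

*Proof. ad (i).* The energy $I_h$ is invariant under $Z_h$ and coercive on $\mathcal I_hu_D+V_h$. For the field $v$ in (A), the strain $\varepsilon_h(\mathcal I_hv)=\Pi_h\varepsilon(v)$ lies in the relative interior of $\operatorname{dom}\phi$. Hence a minimiser exists, and the chain rule for subdifferentials [32, Thm. 23.9] provides $\sigma_h\in\Sigma_h$ with $\sigma_h\in\partial\phi(\varepsilon_h(u_h))$. For $v_h\in U_h$ and $\tau_h\in\Sigma_h$,
$$I_h(v_h)-D(\tau_h)=\int_\Omega\Phi(\varepsilon_h(v_h),\tau_h)\ge0,$$
and the right-hand side vanishes at $(u_h,\sigma_h)$.

*ad (ii).* Use (4.2), the identity $(\tau_h,\varepsilon(v))=(\tau_h,\varepsilon_h(\mathcal I_hv))$, and the surjectivity of $\mathcal I_h$.

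*ad (iii).* By (3.5), (4.2) and (3.3),
$$(J_h(\tau-G),\varepsilon_h(v_h))=(\tau-G,\varepsilon(E_hv_h))=\ell_h(P_hv_h)=\ell_h(v_h).\qquad∎$$

Any complement of $Z_h$ gives the same strains and stresses. In an implementation, it suffices to delete one unknown per mode, namely $n\cdot\int_{S_{ij}}v_h$ in the selected macro-simplex.

We also define the conforming reconstruction
$$\hat u_h:=u_D+E_h(u_h-\mathcal I_hu_D)\in U.$$
It satisfies $\Pi_h\varepsilon(\hat u_h)=\varepsilon_h(u_h)$, and it is exactly divergence-free in the incompressible case.

### 4.4 *A priori* error analysis

**Theorem 4.3 (*A priori* identity).** *Let $e=\varepsilon(v)$ with $v\in U$, or let $e=\varepsilon_h(v_h)$ with $v_h\in U_h$. For every $\tau_h\in\Sigma_h$,*
$$\int_\Omega\Phi(e,\sigma_h)+\int_\Omega\Phi(\varepsilon_h(u_h),\tau_h)=\int_\Omega\Phi(e,\tau_h).\tag{4.3}$$
*Consequently,*
$$\int_\Omega\Phi(\varepsilon(u),\sigma_h)=\min_{\tau_h\in\Sigma_h}\int_\Omega\Phi(\varepsilon(u),\tau_h)=I(u)-I_h(u_h)+(G,\varepsilon(u-u_D)).\tag{4.4}$$

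The quantity $\Phi(\varepsilon(u),\sigma_h)$ is the Bregman distance between the exact and the discrete strain. When $\sigma$ exists, it is also the Bregman distance between the two stresses. The algebra behind (4.3) is the same as for the full gradient [15]. What is new is that $\Sigma_h$ is rich enough for the minimum in (4.4) to be small.

*Proof.* Both sides of (4.3) are infinite unless $\int_\Omega\phi(e)<\infty$. In the finite case, since $\Phi(\varepsilon_h(u_h),\sigma_h)=0$, the two sides differ by $(e-\varepsilon_h(u_h),\sigma_h-\tau_h)$. This product vanishes, because $\Pi_he-\varepsilon_h(u_h)\in\varepsilon_h(\mathrm{CR}_D)$. For the last equality in (4.4), expand $\Phi$ and use $\sigma_h+G\in\Sigma$ and $D(\sigma_h)=I_h(u_h)$. ∎

For each load in Lemma 4.1, one can choose $G$ so that $\|G\|_{p'}\to0$ as $h\to0$. For the smoothed load, take $G=\tau_0-J_h\tau_0$ with a fixed $\tau_0\in\Sigma$. If $\ell=(f,\cdot)$ with $f\in L^{p'}$, one can achieve $\|G\|_{p'}=O(h)$ for all three loads.

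**Theorem 4.4 (Convergence without regularity).** *Consider a shape-regular family with $h\to0$ and $\|G\|_{p'}\to0$.*

*(i) Under (A) alone, $I_h(u_h)\to I(u)$ and $\int_\Omega\Phi(\varepsilon(u),\sigma_h)\to0$. The fields $\hat u_h$ are bounded in $W^{1,p}$, and their weak accumulation points minimise $I$.*

*(ii) Suppose that $\phi$ has standard growth, $\Gamma_D=\partial\Omega$, $u_D=0$, $\ell=(f,\cdot)$ with $f\in L^{p'}$, and $\|G\|_{p'}=O(h)$. Then*
$$|I(u)-I_h(u_h)|+\int_\Omega\Phi(\varepsilon(u),\sigma_h)=O(h^{1/2}).$$

Part (i) requires no density of smooth fields in energy. For the full gradient, this property of the element is known from [27]. Part (ii) uses a mollification argument familiar from total variation problems [2]. We do not claim that its exponent is sharp.

*Proof. ad (i).* By (4.4), $I_h(u_h)\le I(u)+O(\|G\|_{p'})$. By (4.2) and (3.3),
$$I_h(u_h)=\int_\Omega\phi(\varepsilon_h(u_h))-\ell(\hat u_h-u_D)+(G,\varepsilon(\hat u_h-u_D)).\tag{4.5}$$
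Theorem 3.2 bounds $\|\hat u_h\|_{W^{1,p}}$ by $C(1+\|\varepsilon_h(u_h)\|_p)$. The lower bound in (A) then shows that both norms are bounded.

If a subsequence of $\hat u_h$ converges weakly to $v$, then $\varepsilon_h(u_h)=\Pi_h\varepsilon(\hat u_h)\rightharpoonup\varepsilon(v)$. Lower semicontinuity in (4.5) gives $I(v)\le\liminf I_h(u_h)$. All claims follow from this, the upper bound and (4.4).

*ad (ii).* By (4.4), it suffices to show $I(u)\le I_h(u_h)+O(h^{1/2})$. We may assume $\phi\ge0$. Extend $w:=\hat u_h$ and $e_h:=\varepsilon_h(u_h)$ by zero.

Since $\Omega$ is Lipschitz, we can choose finitely many smooth functions $\eta_i\ge0$ with sum one near $\overline\Omega$, and mollifiers $k_i$ of scale $\rho$ supported in suitable cones, such that $\eta_i(k_i*w)$ vanishes on $\partial\Omega$ for small $\rho$. Put $v:=\sum_i\eta_i(k_i*w)$. Then $\|v-w\|_p=O(\rho)$ and
$$\varepsilon(v)=\sum_i\eta_i(k_i*e_h)+R,$$
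where
$$R=\sum_i\eta_i\,k_i*(\varepsilon(w)-e_h)+\sum_i\operatorname{sym}\big((k_i*w-w)\otimes\nabla\eta_i\big).$$
The field $\varepsilon(w)-e_h$ has mean zero on each simplex, so its $W^{-1,p}$ norm is $O(h)$. Hence $\|R\|_p=O(\rho+h/\rho)$.

In the incompressible case, $\operatorname{div}v=\operatorname{tr}R$. Subtracting a Bogovskiĭ field of norm $O(\|R\|_p)$ makes $v$ divergence-free and preserves the bound on $R$.

By Jensen's inequality and the Lipschitz continuity of the $\eta_i$,
$$\int_\Omega\phi\Big(\sum_i\eta_i(k_i*e_h)\Big)\le\sum_i\int_\Omega\eta_i\,k_i*\phi(e_h)\le\int_\Omega\phi(e_h)+O(\rho).$$
Convexity and standard growth give $|\phi(A)-\phi(B)|\le C(1+|A|+|B|)^{p-1}|A-B|$ on $\operatorname{dom}\phi$. With (4.5), we obtain
$$I(u)\le I(v)\le I_h(u_h)+O(\rho+h/\rho).$$
Take $\rho=h^{1/2}$. ∎

### 4.5 *A posteriori* error analysis

**Theorem 4.5 (*A posteriori* identity).** *Let $\phi$ have standard growth, and put $\eta_K^2:=\int_K\Phi(\varepsilon(\hat u_h),\hat\sigma_h)$. These indicators are finite, and*
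$$\int_\Omega\Phi(\varepsilon(\hat u_h),\sigma)+\int_\Omega\Phi(\varepsilon(u),\hat\sigma_h)=\sum_K\eta_K^2.$$
*Moreover, $D(\hat\sigma_h)\le I(u)\le I(\hat u_h)$.*

*Proof.* We have $\hat u_h\in U$, $\varepsilon(\hat u_h)\in\operatorname{dom}\phi$ and $\hat\sigma_h\in\Sigma$. Apply (4.1) to the pairs $(\hat u_h,\sigma)$, $(u,\hat\sigma_h)$ and $(\hat u_h,\hat\sigma_h)$, and use $I(u)=D(\sigma)$. ∎

## 5 Model problems

The term $J_hG$ below vanishes for the smoothed load. For the plain loads, $\|J_hG\|\lesssim\|G\|$, which is bounded in Lemma 4.1(ii).

### 5.1 The Navier–Lamé and Stokes problems

Let $\phi(A)=\mu|A|^2+\frac\lambda2(\operatorname{tr}A)^2$ with $\mu>0$ and $0\le\lambda\le\infty$. The value $\lambda=\infty$ means $\operatorname{dom}\phi=\mathbb S_0$, which is the Stokes problem. Write $\|A\|_{\phi,\omega}^2:=\int_\omega\phi(A)$.

**Corollary 5.1.** *The following estimates hold with constants independent of $\mu$, $\lambda$, $\Omega$ and $\Gamma_D$.*

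*(i) (Céa's lemma.)*
$$\|\varepsilon(u)-\varepsilon_h(u_h)\|_\phi^2\lesssim\min_{v_h\in U_h}\|\varepsilon(u)-\varepsilon_h(v_h)\|_\phi^2+\mu^{-1}\|J_hG\|^2.$$

*(ii) (Local efficiency.) For every $K\in\mathcal M_h$,*
$$\eta_K^2\lesssim\mu\|\varepsilon(u)-\varepsilon_h(u_h)\|^2_{\omega_K}+\|\varepsilon(u_D)-\Pi_h\varepsilon(u_D)\|^2_{\phi,\omega_K}+\mu^{-1}\|G\|_K^2.$$

With the smoothed load, (i) is an estimate of the kind asked for in [16].

*Proof.* For $A\in\operatorname{dom}\phi$ and $B_A\in\partial\phi(A)$, we have
$$\Phi(A,B)=\phi(A-\mathrm D\phi^*(B))=\phi^*(B-B_A),\qquad\phi^*(B)\le\frac{|B|^2}{4\mu}.$$

*ad (i).* By linearity, $\Pi_h\sigma\in\partial\phi(\Pi_h\varepsilon(u))$. Apply (4.3) with $e=\varepsilon_h(\mathcal I_hu)$ and $\tau_h=J_h(\sigma-G)$. Then (3.6) and $\operatorname{dev}\sigma=2\mu\operatorname{dev}\varepsilon(u)$ give
$$\|\Pi_h\varepsilon(u)-\varepsilon_h(u_h)\|_\phi^2\le\frac1{4\mu}\|\Pi_h\sigma-J_h\sigma+J_hG\|^2\lesssim\mu\|\varepsilon(u)-\Pi_h\varepsilon(u)\|^2+\mu^{-1}\|J_hG\|^2.$$
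Conclude with Pythagoras' theorem, noting that the minimum in (i) is attained at $\mathcal I_hu$.

*ad (ii).* With $L$ as in the proof of Theorem 3.3,
$$\varepsilon(\hat u_h)-\mathrm D\phi^*(\hat\sigma_h)=(1-\Pi_h)\varepsilon(u_D)+L(u_h-\mathcal I_hu_D)-\mathrm D\phi^*(G).$$
The middle term is trace-free, so $\lambda$ does not enter its energy. Bound it by (3.4) with $w=u-u_D$. For the last term, use $\phi(\mathrm D\phi^*(G))=\phi^*(G)$. ∎

### 5.2 Bingham fluids

Let $\phi(A)=\mu|A|^2+\psi(A)$ on $\mathbb S_0$, where $\psi\ge0$ is convex with at most quadratic growth. The Bingham model with yield stress $\tau_y$ is the case $\psi(A)=\tau_y|A|$.

**Corollary 5.2.** *For every dual solution $\sigma$, with a constant independent of $\psi$ and $\mu$,*
$$\mu\|\varepsilon(u)-\varepsilon_h(u_h)\|\lesssim\|\operatorname{dev}\sigma-\Pi_h\operatorname{dev}\sigma\|+\|J_hG\|.$$

With the smoothed load, the error is thus $O(h)$ whenever some dual solution has its deviatoric part in $H^1$. No assumption on the pressure or the yield surface is needed.

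*Proof.* Strong convexity gives $\Phi(\varepsilon(u),\sigma_h)\ge\mu|\varepsilon(u)-\varepsilon_h(u_h)|^2$. The conjugate $\phi^*$ depends only on the deviatoric part, and its gradient has Lipschitz constant $(2\mu)^{-1}$. Hence $\Phi(\varepsilon(u),\tau)\le(4\mu)^{-1}|\operatorname{dev}(\sigma-\tau)|^2$. Apply (4.4) with $\tau_h=J_h(\sigma-G)$, and then (3.6). ∎

### 5.3 Power-law materials

Let $\delta\ge0$ and $\phi(A)=\int_0^{|A|}(\delta+r)^{p-2}r\,dr$ on $\mathbb S$ or on $\mathbb S_0$. The maps
$$\mathcal S(A):=(\delta+|A|)^{p-2}A,\qquad\mathcal V(A):=(\delta+|A|)^{(p-2)/2}A$$
are bijections of $\operatorname{dom}\phi$. We use the following consequence of the theory of shifted N-functions [9]. For each $B\in\operatorname{dom}\phi$ there is an increasing convex function $\psi_B$ with $\psi_B(2r)\lesssim\psi_B(r)$ such that, for all $A\in\operatorname{dom}\phi$,
$$\Phi(A,\mathcal S(B))\sim|\mathcal V(A)-\mathcal V(B)|^2\sim\psi_B(|\mathcal S(A)-\mathcal S(B)|).\tag{5.1}$$
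The constants depend only on $p$.

**Corollary 5.3.** *For the smoothed load and every $1<p<\infty$,*
$$\|\mathcal V(\varepsilon(u))-\mathcal V(\varepsilon_h(u_h))\|^2\lesssim\sum_K\|\mathcal V(\varepsilon(u))-\langle\mathcal V(\varepsilon(u))\rangle_{\omega_K}\|^2_{\omega_K}.$$
*If $\mathcal V(\varepsilon(u))\in H^1$, the right-hand side is $O(h^2)$.*

Pressure-robust estimates for the $p$-Stokes problem were obtained in [10, 17]. The unpenalised scheme of [10] applies a smoother to the trial functions as well. Here the smoother enters only the load, so the exact duality is retained.

*Proof.* Let a prime denote the orthogonal projection onto $\operatorname{dom}\phi$. Then $\sigma'=\mathcal S(\varepsilon(u))$ and $\sigma_h'=\mathcal S(\varepsilon_h(u_h))$. Also, $\Phi(A,\tau)=\Phi(A,\tau')$ for $A\in\operatorname{dom}\phi$.

Write $(J_h\sigma)'=\mathcal S(A_h)$. Fix $K$ and choose $B$ with $\mathcal V(B)=\langle\mathcal V(\varepsilon(u))\rangle_{\omega_K}$. By (3.6),
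$$\|\mathcal S(A_h)-\mathcal S(B)\|_{\infty,K}\lesssim\langle|\mathcal S(\varepsilon(u))-\mathcal S(B)|\rangle_{\omega_K}.$$
Jensen's inequality for $\psi_B$ and (5.1) give
$$\|\mathcal V(A_h)-\mathcal V(B)\|_K^2\lesssim\|\mathcal V(\varepsilon(u))-\mathcal V(B)\|^2_{\omega_K}.$$
By (5.1) and the triangle inequality, $\int_K\Phi(\varepsilon(u),J_h\sigma)$ obeys the same bound. Since $J_h\sigma\in\Sigma_h$, the estimate follows from (4.4) and (5.1). The rate follows from Poincaré's inequality on $\omega_K$. ∎

For the non-linear models, Theorem 4.5 gives an exact error identity. We have proved local efficiency with respect to the discretisation error only in the linear case. For local efficiency of the gap with respect to the total error of a conforming pair, see [15], and for a general account of such estimators, see [28].
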